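\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]

\title{A short proof that no Neumaier graph has exactly four eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abiad, De Bruyn, D'haeseleer and Koolen proved that an edge-regular graph with a regular clique cannot have exactly four distinct eigenvalues. We give a short proof that uses no eigenvalue bounds and computes neither eigenvalues nor parameters. The proof shows more generally that a Neumaier graph is strongly regular as soon as the number of walks of length three between adjacent vertices is constant.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. A graph is \emph{edge-regular} if it is regular and all its edges lie in equally many triangles. A clique $C$ is \emph{regular} if there is an integer $e>0$ such that each vertex not in $C$ has exactly $e$ neighbours in $C$. The non-complete edge-regular graphs that have a regular clique are known as \emph{Neumaier graphs}. Neumaier \cite{Neumaier} showed that the vertex- and edge-transitive ones are strongly regular, and asked whether the transitivity assumptions can be dropped. Greaves and Koolen \cite{GK} showed that they cannot, and Evans, Goryainov and Panasenko \cite{EGP} found the smallest counterexample.

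A strongly regular Neumaier graph has three distinct eigenvalues. Abiad, De Bruyn, D'haeseleer and Koolen \cite[Theorem 3.1]{ADDK} proved that no Neumaier graph has exactly four. Greaves and Tan \cite{GT1} applied this theorem to the coherent rank of Neumaier graphs. Five distinct eigenvalues do occur; see \cite{GT2} for an infinite family and for a reference to earlier examples by De Bruyn et al.

The only earlier proof of the four-eigenvalue theorem that we know of is the original one. It relies on bounds for the second largest and the smallest eigenvalue of a regular graph, including their equality cases \cite[Theorem 2.14]{ADDK}, and on a characterization by means of the Delsarte clique bound \cite[Theorem 2.31]{ADDK}. These results locate the four eigenvalues. Two counting identities are then substituted in an equation coming from the Hoffman polynomial, and solving for the second largest eigenvalue gives a value of the wrong sign.

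Of these ingredients we keep only the Hoffman polynomial. The rest is replaced by a single step, in which the entries of one matrix are summed over the regular clique. In Section \ref{sec:srg} we use this step to characterize the strongly regular Neumaier graphs by their walks of length three. In Section \ref{sec:four} we deduce the four-eigenvalue theorem. The only background we need is the spectral theorem for real symmetric matrices and the fact that the valency of a connected regular graph is a simple eigenvalue.

\section{A characterization using walks of length three}\label{sec:srg}

Let $\Gamma$ be a Neumaier graph on $v$ vertices with valency $k$, in which each edge lies in $\lambda$ triangles. We write $x\sim y$ if $x$ and $y$ are adjacent, $A$ for the adjacency matrix, $J$ for the all-ones matrix and $j$ for the all-ones vector. A matrix is \emph{constant on edges} if its $(x,y)$-entry is the same for all ordered pairs with $x\sim y$. The matrices $I$, $J$ and $A$ are constant on edges, and by edge-regularity so is $A^2$.

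Let $C$ be a regular clique of order $s+1$, and let $e>0$ be the number of neighbours in $C$ of a vertex outside $C$. As $e>0$, the graph $\Gamma$ is connected. Also $s\geq 1$, since otherwise the only vertex of $C$ would be adjacent to all other vertices and the regular graph $\Gamma$ would be complete. The characteristic vector $\chi$ of $C$ satisfies
\begin{equation}\label{eq:clique}
A\chi=(s-e)\chi+ej.
\end{equation}

\begin{theorem}\label{thm:walks}
If $\Gamma$ is a Neumaier graph for which $A^3$ is constant on edges, then $\Gamma$ is strongly regular.
\end{theorem}

\begin{proof}
The rows of $J-I-A$ have sum $v-k-1>0$, so we can choose a real number $\mu$ such that the symmetric matrix
\begin{equation}\label{eq:B}
B:=A^2-kI-\lambda A-\mu(J-I-A)
\end{equation}
has all row and column sums zero. We show that $B=0$, which says that $\Gamma$ is strongly regular with parameters $(v,k,\lambda,\mu)$.

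By edge-regularity, $B_{xy}=0$ whenever $x=y$ or $x\sim y$. Hence $\chi^TB\chi=0$, and $(AB)_{xx}=\sum_{y\sim x}B_{yx}=0$ for every vertex $x$. Being a linear combination of $J$, $A$, $A^2$ and $A^3$, the matrix $AB$ has a constant value $\gamma$ on edges. Summing its entries over $C\times C$ and using (\ref{eq:clique}), we get
\[
s(s+1)\gamma=\chi^TAB\chi=(s-e)\,\chi^TB\chi+e\,j^TB\chi=0,
\]
so $\gamma=0$. As $B$, $AB$ and $JB$ have zero diagonal, multiplying (\ref{eq:B}) on the right by $B$ shows that $B^2$ and $A^2B$ have the same diagonal. For every vertex $x$ we therefore have
\[
\sum_{y}(B_{xy})^2=(B^2)_{xx}=(A^2B)_{xx}=\sum_{y\sim x}(AB)_{yx}=k\gamma=0.
\]
Thus $B=0$.
\end{proof}

\medskip\noindent The following remarks are not needed in Section \ref{sec:four}. The converse of Theorem \ref{thm:walks} holds too, because in a strongly regular graph $A^3$ is a linear combination of $I$, $J$ and $A$. Moreover, if $x\sim y$, then exactly $2k-1$ of the walks of length three from $x$ to $y$ repeat a vertex, and the others correspond to the $4$-cycles (not necessarily induced) through the edge $xy$. So \emph{a Neumaier graph is strongly regular if and only if all its edges lie in equally many $4$-cycles}.

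\medskip\noindent The closest earlier result is \cite[Theorem 2.32]{ADDK}, which extends Neumaier's result on transitive graphs \cite[Corollary 2.4]{Neumaier}. It derives strong regularity from the existence of a regular clique when the graph is $1$-walk-regular, that is, when \emph{every} power of $A$ is constant on the diagonal and on edges. The idea of testing a matrix that is constant on edges against $\chi$ comes from its proof, where it is applied to the primitive idempotents of $A$. Applying it to $AB$ instead removes the need for idempotents and eigenvectors, and involves no power of $A$ beyond the third. For non-complete graphs, both earlier results are special cases of Theorem \ref{thm:walks}.

\section{Neumaier graphs with four eigenvalues}\label{sec:four}

It remains to see that having four eigenvalues forces the hypothesis of Theorem \ref{thm:walks}. This follows from Hoffman's identity \cite{Hoffman}, whose proof we include. Reading off the entries of that identity is a standard technique for regular graphs with four eigenvalues; see van Dam \cite{vanDam} or \cite[Lemma 4.9]{GCK}. The proof in \cite{ADDK} uses its diagonal entries, whereas we use its entries on edges.

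\begin{theorem}[{\cite[Theorem 3.1]{ADDK}}]\label{thm:four}
No Neumaier graph has exactly four distinct eigenvalues.
\end{theorem}

\begin{proof}
Suppose that the distinct eigenvalues of a Neumaier graph $\Gamma$ are $k,\theta_1,\theta_2,\theta_3$. Since $\Gamma$ is connected, the eigenspace of $k$ is spanned by $j$. The matrix
\[
(A-\theta_1I)(A-\theta_2I)(A-\theta_3I)
\]
thus annihilates $j^\perp$ and maps $j$ to a multiple of $j$, so it is a multiple of $J$. Hence $A^3$ is a linear combination of $I$, $J$, $A$ and $A^2$, and is therefore constant on edges. By Theorem \ref{thm:walks}, $\Gamma$ is strongly regular, so $A^2=kI+\lambda A+\mu(J-I-A)$ for some $\mu$. Applying this equation to eigenvectors in $j^\perp$ shows that the three distinct numbers $\theta_1,\theta_2,\theta_3$ are roots of the quadratic polynomial $X^2+(\mu-\lambda)X+\mu-k$, a contradiction.
\end{proof}

\end{document}
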